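\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Sg{\mathfrak{S}}
\newcommand\slv{\mathfrak{sl}(V)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
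\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Generic algebras and the rationality of $\cM_d^N$]{Generic algebras and the rationality of moduli spaces of endomorphisms of $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM_d^N$ be the moduli space of endomorphisms of degree $d\geq 2$ of $\PP^N$. Levy proved that $\cM_d^1$ is rational, and Silverman asked what happens for $N>1$. We show that $\cM_d^N$ is birational over $\QQ$ to the product of an affine space and of the parameter spaces of certain generic central simple algebras, one for each prime dividing $\gcd(N+1,d-1)$. We deduce that $\cM_d^N$ is rational over $\QQ$ for every $d$ when $N\leq 6$, and for every $N$ when $d-1$ is prime to $N+1$. For $N=4$ and $N=6$ the proof needs an effective form of a theorem of Bessenrodt and Le Bruyn, which we supply. The cases that we leave undecided contain the stable rationality problem for matrix invariants.
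\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, for instance $k=\QQ$, and let $N\geq 1$ and $d\geq 2$ be integers. All varieties and birational maps are defined over $k$.

Let $\cM_d^N$ be the moduli space of morphisms $\PP^N\to\PP^N$ of degree $d$, taken up to conjugation. It is the basic parameter space of algebraic dynamics. It was constructed by Silverman \cite{silP1} for $N=1$, and by Petsche--Szpiro--Tepper \cite{pst} and Levy \cite{levy} in general.

These spaces are unirational by construction. For $N=1$ much more is known: $\cM_2^1$ is the affine plane \cite{milnor}, \cite{silP1}, and $\cM_d^1$ is rational for every $d$ \cite{levy}. Whether $\cM_d^N$ is rational for $N>1$ is a question of Silverman, see \cite{silbook} and the survey \cite{trends}. The proof for the line uses the fixed points of a map and the rationality of the invariants of binary forms, and it does not extend to higher dimension. Quadratic maps are a special case, because they amount to commutative algebra structures on a vector space. Over an algebraically closed field, rational parametrizations of generic algebras were obtained by Popov \cite{popov}.

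Our approach is to attach to an endomorphism a hypersurface, its divergence, and a matrix. This exhibits $\cM_d^N$ as birationally an affine bundle of large rank over a much smaller quotient, which we then compare with spaces of generic algebras. We put
$$n=N+1,\qquad e=d-1,\qquad h=\gcd(n,e).$$
For a prime $p$ dividing $h$, we write $n_p$ and $h_p$ for the largest powers of $p$ that divide $n$ and $h$. For $r$ dividing $q$, let
$$X_{q,r}=\bigl(\End(k^q)^2\times\PP(\wedge^r k^q)\bigr)/\PGL_q .$$
In particular $X_{q,q}$ is the space of pairs of $q\times q$ matrices up to simultaneous conjugation. Our first result describes the birational type of every $\cM_d^N$ with $N\geq 2$.

\begin{theorem}\label{structure}
Let $N\geq 2$ and $d\geq 2$. Then $\cM_d^N$ is birational to the product of $\prod_{p\mid h}X_{n_p,h_p}$ and an affine space.
\end{theorem}

The varieties $X_{q,q}$ have a long history. They are rational for $q\leq 4$, by work of Procesi \cite{procesi} and Formanek \cite{form3}, \cite{form4}. They are stably rational for $q=5,7$, by Bessenrodt and Le Bruyn \cite{bl}. Stable rationality alone does not let us treat all degrees, because the affine factor in Theorem \ref{structure} has a prescribed dimension. We show that this dimension is always sufficient, and we obtain the following.

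\begin{theorem}\label{rational}
Let $N\geq 2$ and $d\geq 2$. If $\prod_{p\mid h}n_p$ divides $420$, then $\cM_d^N$ is rational.
\end{theorem}

\begin{corollary}\label{cases}
The moduli space $\cM_d^N$ is rational over $\QQ$ in each of the following cases:
\begin{enumerate}
\item $N\leq 6$ and $d\geq 2$ is arbitrary;
\item $N+1$ and $d-1$ are coprime;
\item $d=3$ and $8\nmid N+1$, or $d=4$ and $9\nmid N+1$.
\end{enumerate}
\end{corollary}

We do not answer Silverman's question for all pairs $(N,d)$. The first cases not covered are $N=7$ with $d$ odd. Theorem \ref{structure} shows what is needed to go further: if $q$ is a prime power and $d\equiv 1 \pmod q$, then $\cM_d^{q-1}$ is birational to the product of $X_{q,q}$ and an affine space. A positive answer for all $(N,d)$ would therefore prove that all these fields of matrix invariants are stably rational.

\smallskip

A word on notation: $X/G$ stands for any model of the field $k(X)^G$, and $X\sim Y$ means that $X$ and $Y$ are birational. We write $\PP(R)$ for the space of lines in $R$.

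\medskip

\textbf{Description of contents.}

In Section 2 we present $\cM_d^N$ as a linear quotient. In Section 3 we recall what we need about twisted forms and generic algebras. In Section 4 we introduce the divergence of an endomorphism and the \textit{divergence map}. In Section 5 we describe the fibers of this map and prove Theorem \ref{structure}. Finally, in Section 6 we bound the number of variables that make $X_{q,r}$ rational for $q\leq 7$, and we prove Theorem \ref{rational}.

\section{The moduli space of endomorphisms}

Let $V$ be a vector space of dimension $n$. We set
$$S_j=S^jV^*,\qquad s_j=\dim S_j=\binom{n+j-1}{j},\qquad W=S_d\otimes V .$$
After the choice of a basis, an element of $W$ is an $n$-tuple $f=(f_1,\dots,f_n)$ of forms of degree $d$. The tuples without a common zero in $\PP^N$ form an open subset of $\PP(W)$, and $\cM_d^N$ is the geometric quotient of this open set by $\PGL(V)$, which acts with finite stabilizers \cite{pst}, \cite{levy}.

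A scalar $t\in\GL(V)$ acts on $W$ as multiplication by $t^{-e}$, and $e\neq 0$. Hence
\begin{equation}\label{linear}
\cM_d^N\sim W/\GL(V),\qquad \dim\cM_d^N=ns_d-n^2 .
\end{equation}
The action on $W$ factors through $\GL(V)/\mu_e$. From now on we assume that $n\geq 3$.

\section{Twisted forms and generic algebras}

Let a linear algebraic group $G$ act generically freely on a variety $X$, and let $K=k(X)^G$. The generic fiber of $X\dashrightarrow X/G$ is a $G$-torsor $T$ over $K$. For every $G$-variety $F$, the generic fiber of
$$(X\times F)/G\dashrightarrow X/G$$
is birational to the twisted form ${}^TF$. An equivariant map $X\to F$ gives a $K$-point of ${}^TF$. This applies in particular when $F$ is a factor of $X$.

The twist of a representation is a vector space. More generally we have the no-name lemma, see \cite{cts}, Sect. 3.

\begin{lemma}\label{noname}
Let $G$ act generically freely on $X$, and let $E\to X$ be a $G$-equivariant vector bundle of rank $m$, or an equivariant torsor under such a bundle. Then $E/G\sim (X/G)\times\Aff^m$.
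\end{lemma}

The statement for torsors follows from the one for vector bundles, since a torsor under a vector space over a field is trivial. We call such torsors \textit{affine bundles}.

Suppose now that $G=\prod_i\PGL(V_i)$. Then $T$ amounts to a collection of central simple $K$-algebras of degrees $\dim V_i$. We call their classes $\alpha_i\in\Br(K)$ the \textit{Brauer classes} of the action. The following facts are standard, see \cite{kmrt}, \S 1.C and \S 27, and \cite{blanchet}.

\begin{lemma}\label{twist}
Let $R$ be a representation of $\prod_i\GL(V_i)$ on which the scalars of $\GL(V_i)$ act with weight $w_i$, and let $\beta=\sum_i w_i\alpha_i$.
\begin{enumerate}
\item The Severi--Brauer variety ${}^T\PP(R)$ has a $K$-point if and only if $\beta=0$. In that case it is a projective space.
\item Let $r\leq\dim R$. If the index of $\beta$ divides $r$, then ${}^T\Gr(r,R)$ is rational over $K$.
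\end{enumerate}
\end{lemma}

The group $\PGL_q$ acts generically freely on $\End(k^q)^2$. So the function field of $X_{q,r}$ carries an algebra of degree $q$, whose class is killed by $r$ by Lemma \ref{twist} (1). This is the generic algebra of degree $q$ and exponent dividing $r$. We have
\begin{equation}\label{dimX}
\dim X_{q,r}=q^2+\binom{q}{r}.
\end{equation}

\section{The divergence of an endomorphism}

\begin{definition}
The \textit{divergence} of $f\in W$ is the form
$$\dv f=\sum_{i=1}^n\frac{\partial f_i}{\partial x_i}\in S_e .$$
\end{definition}

The divergence is linear in $f$ and $\GL(V)$-equivariant. On the line it is one of the two Clebsch--Gordan components of $f$, which West \cite{west} used to study $\cM_3^1$.

We identify $S^jV$ with the space of homogeneous differential operators of order $j$ with constant coefficients. It is dual to $S_j$. An operator $D\in S^eV$, applied to the components of $f\in W$, gives an element
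$$Df\in S_1\otimes V=\End(V).$$
The trace of a linear map is its divergence, and $D$ commutes with $\dv$. Therefore $\tr(Df)=D(\dv f)$. This is the only relation between $\dv f$ and $Df$.

\begin{lemma}\label{onto}
For every nonzero $D\in S^eV$, the image of the linear map
$$W\longrightarrow S_e\oplus\End(V),\qquad f\longmapsto(\dv f,\,Df),$$
is the hyperplane $\{(c,L)\mid \tr L=D(c)\}$.
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$, and view $L$ as a tuple $(L_1,\dots,L_n)$ of linear forms. A linear functional on the target has the shape
$$(c,L)\longmapsto D'(c)+\sum_i\lambda_i(L_i),\qquad D'\in S^eV,\quad \lambda_i\in V .$$
It vanishes on the image if and only if $\partial_iD'+\lambda_iD=0$ in $S^dV$ for all $i$. These equations give $(\partial_j\lambda_i-\partial_i\lambda_j)D=0$. The symmetric algebra of $V$ is a polynomial ring, so $\partial_j\lambda_i=\partial_i\lambda_j$ for all $i,j$. Hence $\lambda_i=a\partial_i$ for one constant $a$, and then $D'=-aD$. So the image has codimension one, and it is contained in the stated hyperplane.
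\end{proof}

Assume now that $d\geq 3$, so that $e\geq 2$. The discriminant $\Delta$ is a nonzero homogeneous polynomial on $S_e$ of positive degree, and $\GL(V)$ acts on it by a character. Let $S_e^\circ=\{\Delta\neq 0\}$. For $c\in S_e^\circ$ we set
$$c^\sharp=\frac{(d\Delta)_c}{\deg(\Delta)\,\Delta(c)}\in (S_e)^*=S^eV .$$
The map $c\mapsto c^\sharp$ is $\GL(V)$-equivariant, and Euler's formula gives $c^\sharp(c)=1$. In particular $c^\sharp\neq 0$, and $\tr\bigl((\dv f)^\sharp f\bigr)=1$ whenever $\dv f\in S_e^\circ$.

\begin{definition}
For $d\geq 3$, the \textit{divergence map} is the equivariant morphism
\begin{eqnarray*}
\Phi\colon \dv^{-1}(S_e^\circ) & \longrightarrow & S_e^\circ\times\slv;\\
f & \longmapsto & \Bigl(\dv f,\ (\dv f)^\sharp f-\tfrac1n\,\mathrm{Id}\Bigr).
\end{eqnarray*}
\end{definition}

\section{The divergence map and its fibers}

In this section we prove Theorem \ref{structure}. We begin with the fibration given by $\Phi$. Let us put
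$$Y=\bigl(\PP(S_e)\times\slv\bigr)/\PGL(V),\qquad m=ns_d-s_e-n^2+1 .$$

\begin{theorem}\label{fibers}
Let $d\geq 3$. The group $\PGL(V)$ acts generically freely on $\PP(S_e)\times\slv$, and $\cM_d^N\sim Y\times\Aff^m$.
\end{theorem}

\begin{proof}
To compute stabilizers we may assume that $k$ is algebraically closed. Let $(c,L)\in S_e\times\slv$ be general. The stabilizer of $L$ in $\GL(V)$ is the diagonal torus of an eigenbasis, and all monomials in the corresponding coordinates occur in $c$. A diagonal matrix that preserves the line spanned by $c$ has the same weight on all these monomials, so it is a scalar. It fixes $c$ exactly when it lies in $\mu_e$. Hence $\PGL(V)$ acts generically freely on $\PP(S_e)\times\slv$, and $\GL(V)/\mu_e$ acts generically freely on $S_e\times\slv$. Both quotients are birational to $Y$.

By Lemma \ref{onto}, applied to $D=c^\sharp$, every fiber of $\Phi$ is a nonempty affine subspace of $W$ of dimension $m$. The direction of the fiber over $(c,L)$ is the kernel of $f\mapsto(\dv f,c^\sharp f)$, a linear map whose rank does not depend on $c$. So $\Phi$ is an equivariant affine bundle of rank $m$, and we conclude by \eqref{linear} and Lemma \ref{noname}.
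\end{proof}

For $d=2$ the divergence is a linear form and has no discriminant. In this case we use it to single out a point, and we follow the orbit of that point. Over algebraically closed fields, compare \cite{popov}.

\begin{proposition}\label{quadratic}
The space $\cM_2^N$ is rational.
\end{proposition}

\begin{proof}
For a quadratic form $Q$ on $V$, let $b$ be the symmetric bilinear form with $b(v,v)=Q(v)$. Let $\cT$ be the variety of tuples $(Q,v_1,\dots,v_n)$ where $Q$ is nondegenerate, $(v_i)$ is a basis of $V$, and the linear form $\ell=b(v_1,\cdot)$ satisfies
$$\ell(v_i)\neq 0\quad(1\leq i\leq n),\qquad \ell(v_{i+1})=Q(v_i)\quad(1\leq i<n).$$
We have $\cT\cong\GL(V)\times\cT_0$, where $\cT_0$ is open in the vector space of symmetric matrices $(b_{ij})$ with $b_{1,i+1}=b_{ii}$ for $i<n$. This open set is not empty. Indeed, we can choose nonzero entries $b_{11},b_{22},\dots$ one after the other so that all leading principal minors are nonzero.

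Let $\cW\subset\cT\times W$ be defined by the equations
$$\dv f=\ell,\qquad \ell\circ f=Q,\qquad f(v_i)=v_{i+1}\quad(1\leq i<n).$$
Fix a point of $\cT$, let $(x_i)$ be the basis dual to $(v_i)$, and let $H=\ker\ell$. The solutions of $\ell\circ f=Q$ form an affine space under $S_2\otimes H$, and for each of them $v_{i+1}-f(v_i)\in H$. Now the linear map
$$S_2\otimes H\longrightarrow V^*\oplus H^{n-1},\qquad g\longmapsto\bigl(\dv g,\,g(v_1),\dots,g(v_{n-1})\bigr)$$
is onto. The elements $x_i^2\otimes u$ show that its projection to $H^{n-1}$ is onto. For $i\neq j$, the element $x_ix_j\otimes u$ vanishes at all the basis vectors and has divergence $x_i(u)x_j+x_j(u)x_i$. Since $n\geq 3$ and no $\ell(v_i)$ is zero, we can choose $u\in H$ with $x_i(u)=1$ and $x_j(u)=0$. So the image contains $V^*$.

It follows that $\cW\to\cT$ is an affine bundle of rank $(n-1)s_2-n-(n-1)^2$. As $\dim\cT=n^2+s_2-(n-1)$, we get $\dim\cW=ns_2=\dim W$. The projection $\cW\to W$ is injective, because $f$ determines in turn $\ell$, $Q$, $v_1,\dots,v_n$. Thus it is birational. It is also equivariant, so $\cM_2^N\sim\cW/\GL(V)$, and this quotient is an affine bundle over $\cT_0$.
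\end{proof}

It remains to compare $Y$ with
$$X=\prod_{p\mid h}X_{n_p,h_p},$$
where the empty product is a point. The idea of splitting a matrix problem according to the primary decomposition of an algebra is due to Katsylo \cite{katsylo} and Schofield \cite{schofield}. Here we need a version that keeps track of the exponent and of the number of variables that are added.

\begin{theorem}\label{compare}
Let $d\geq 3$. Then $Y\times\Aff^m$ is birational to the product of $X$ and an affine space.
\end{theorem}

\begin{proof}
All sums and products over $p$ run through the primes dividing $h$. Let
$$V_p=k^{n_p},\qquad V'=k^{n'}\otimes\bigotimes_pV_p,\qquad n'=n\Big/\prod_pn_p ,$$
so that $\dim V'=n$. Let $j_p$ be the integer with
$$0<j_p<h,\qquad j_p\equiv 1\pmod{h_p},\qquad j_p\equiv 0\pmod{h/h_p}.$$
The group $\Gamma=\PGL(V)\times\prod_p\PGL(V_p)$ acts on the four varieties
\begin{align*}
F_1&=\PP(S_e)\times\slv, & F_2&=\prod_p\PP\bigl(\Hom(V_p,S^{j_p}V)\bigr),\\
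F_3&=\PP\bigl(\Hom(V,V')\bigr), & F_4&=\prod_p\bigl(\End(V_p)^2\times\PP(\wedge^{h_p}V_p)\bigr).
\end{align*}
We set $Z=(F_1\times F_2\times F_3\times F_4)/\Gamma$.

\medskip

{\it Claim 1: the generic fiber of $Z\dashrightarrow Y$ is rational.}

\smallskip

Let $\alpha\in\Br(k(Y))$ be the Brauer class of the action of $\PGL(V)$ on $F_1$. Its index divides $n$, and $e\alpha=0$ because $\PP(S_e)$ is a factor of $F_1$. Hence $h\alpha=0$, and $j_p\alpha$ is the $p$-primary component of $\alpha$. In particular the index of $j_p\alpha$ divides $n_p$.

The group $\prod_p\PGL(V_p)$ acts freely on the open subset of $F_2$ given by injective maps, with quotient $\prod_p\Gr(n_p,S^{j_p}V)$. So $\Gamma$ acts generically freely on $F_1\times F_2$. By Lemma \ref{twist} (2), the generic fiber of $Z_1=(F_1\times F_2)/\Gamma$ over $Y$ is rational.

Let $\alpha$ and $\beta_p$ be the Brauer classes of this action, over $k(Z_1)$. By Lemma \ref{twist} (1), the factors of $F_2$ give $\beta_p=j_p\alpha$. Therefore
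\begin{equation}\label{relations}
\sum_p\beta_p=\alpha,\qquad h_p\beta_p=0 .
\end{equation}
By the same lemma, the twist of $F_3\times F_4$ is a product of vector spaces and projective spaces. So the generic fiber of $Z\dashrightarrow Z_1$ is rational too.

\medskip

{\it Claim 2: the generic fiber of $Z\dashrightarrow X$ is rational.}

\smallskip

The group $\PGL(V)$ acts simply transitively on the open subset of $F_3$ given by isomorphisms. So $\Gamma$ acts generically freely on $F_3\times F_4$, and the quotient is birational to $X$. Let now $\alpha$ and $\beta_p$ denote the Brauer classes of this action. By Lemma \ref{twist} (1) they satisfy \eqref{relations}. It follows that $e\alpha=0$ and $j_p\alpha=\beta_p$. Hence the twist of $F_1\times F_2$ is a product of a vector space and projective spaces.

\medskip

{\it Claim 3: $\dim Z\leq\dim Y+m$.}

\smallskip

We have
$$\dim Z-\dim Y=n^2-1+\sum_p\Bigl(n_p^2+\binom{n_p}{h_p}-1+n_ps_{j_p}\Bigr).$$
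If we put $t(j)=ns_{j+1}-s_j$, the claim becomes $t(e)\geq\kappa$, where
$$\kappa=2n^2-2+\sum_p\Bigl(n_p^2+\binom{n_p}{h_p}-1+n_ps_{j_p}\Bigr).$$
The function $t(j)=(n-1)s_{j+1}+\binom{n+j-1}{j+1}$ is increasing. If $h=1$, then
$$t(e)\geq t(2)\geq 2s_3\geq 2n^2>\kappa .$$
Suppose that $h\geq 2$. Since $h\leq e$ and $h\leq n$, we have
$$t(e)\geq t(h)=\Bigl(\frac{n(n+h)}{h+1}-1\Bigr)s_h\geq(2n-3)s_h .$$
We also note that $\binom{n_p}{h_p}\leq s_{h_p}\leq s_h$.

Assume first that $h$ is a power of one prime $p$. Then $j_p=1$, so $\kappa\leq 4n^2+s_h$. For $n\geq 6$ the claim follows from
$$(2n-4)s_h\geq(2n-4)s_2=(n-2)n(n+1)\geq 4n^2 .$$
For $n\leq 5$ there are four cases, which we check directly.
$$\begin{array}{c|cccc}
(n,h)&(3,3)&(4,2)&(4,4)&(5,5)\\ \hline
t(h)&35&70&189&924\\
\kappa&34&67&62&98
\end{array}$$

Assume finally that at least two primes divide $h$, so that $n\geq h\geq 6$. Coprime integers $a,b\geq 2$ satisfy $(a+1)+(b+1)\leq ab+1$. By induction $\sum_p(n_p+1)\leq n+1$, and so also $\sum_pn_p^2\leq n^2$. Hence $\kappa\leq 3n^2+(n+1)s_h$. The claim follows from $(n-4)s_h\geq s_4\geq 3n^2$.

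\medskip

By Claims 1 and 3, $Y\times\Aff^m$ is birational to the product of $Z$ and an affine space. By Claim 2, $Z$ is birational to the product of $X$ and an affine space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
For $d=2$ we have $h=1$, and the statement is Proposition \ref{quadratic}. For $d\geq 3$ it follows from Theorems \ref{fibers} and \ref{compare}.
\end{proof}

\section{Application to the rationality problem}

Under the hypothesis of Theorem \ref{rational}, the factors of $X$ are among
$$X_{2,2},\quad X_{3,3},\quad X_{4,2},\quad X_{4,4},\quad X_{5,5},\quad X_{7,7}.$$
For each of them we need an explicit affine space whose product with it is rational.

\subsection{Algebras of degree at most four}

The varieties $X_{2,2}$, $X_{3,3}$ and $X_{4,4}$ are rational over $k$, by \cite{procesi}, \cite{form3} and \cite{form4}. One case remains.

\begin{lemma}\label{biquaternion}
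The variety $X_{4,2}\times\Aff^{20}$ is rational.
\end{lemma}

\begin{proof}
The group $\PGL_4$ has an open orbit in $\PP(\wedge^2k^4)$, with stabilizer $\PGSp_4\cong\SO_5$. Hence $X_{4,2}\sim\End(k^4)^2/\SO_5$, and this action is generically free. The action of $\SO_5$ on $(k^5)^4$ is generically free as well, and the Gram matrix identifies its quotient birationally with $\Aff^{10}$. We apply Lemma \ref{noname} to the two projections of $\End(k^4)^2\times(k^5)^4$, and we get $X_{4,2}\times\Aff^{20}\sim\Aff^{10}\times\Aff^{32}$.
\end{proof}

\subsection{Algebras of degree five and seven}

In this subsection $p$ is $5$ or $7$, and $\Sg$ is the symmetric group on $p$ letters. We prove the following effective form of the theorem of Bessenrodt and Le Bruyn.

\begin{proposition}\label{effective}
The varieties $X_{5,5}\times\Aff^{410}$ and $X_{7,7}\times\Aff^{17283}$ are rational.
\end{proposition}

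The plan of comparing the lattice of Procesi with the weight lattice, one prime at a time, comes from \cite{bl}. The use of lattices induced from the normalizer of a Sylow subgroup comes from Beneish \cite{beneish}. Our task is to make all the permutation lattices involved explicit.

For an $\Sg$-lattice $\Lambda$, let $k(\Lambda)$ be the field of fractions of the group algebra $k[\Lambda]$. We use the following consequence of Hilbert's Theorem 90, see \cite{lenstra}, \S 1.

\begin{lemma}\label{permutation}
Let $0\to\Lambda'\to\Lambda\to P\to 0$ be an exact sequence of $\Sg$-lattices, where $\Lambda'$ is faithful and $P$ is a permutation lattice. Then $k(\Lambda)^\Sg$ is purely transcendental over $k(\Lambda')^\Sg$.
\end{lemma}

Let $U=\ZZ^p$ be the standard permutation lattice, with basis $(u_i)$. Let $A\subset U$ be the kernel of the sum of the coordinates, and let $A^*=U/\ZZ$ be its dual. The elements $(u_i-u_j)\otimes u_j$ with $i\neq j$ form a basis of $A\otimes U$. So both $A\otimes U$ and its dual $A^*\otimes U$ are isomorphic to the permutation lattice $U_2$ on ordered pairs of distinct letters. We have exact sequences
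\begin{equation}\label{sequences}
0\to A\otimes A\to U_2\to A\to 0,\qquad 0\to A^*\to U_2\to A^*\otimes A^*\to 0 .
\end{equation}

Given a general pair of $p\times p$ matrices, one diagonalizes the first one and takes invariants under the diagonal torus. The invariant monomials in the off-diagonal entries of the second matrix form the kernel of $U_2\to A$. This gives the well-known description \cite{procesi}, \cite{form3}
\begin{equation}\label{procesi}
k(X_{p,p})=k\bigl(U^{\oplus 2}\oplus(A\otimes A)\bigr)^\Sg .
\end{equation}
On the other hand, $A^*$ is the character lattice of the diagonal torus of $\SL_p$. So $k(A^*)^\Sg$ is purely transcendental over $k$, generated by $p-1$ elementary symmetric functions.

For a partition $\lambda$ of $p$, let $M^\lambda$ be the permutation lattice on the cosets of the corresponding Young subgroup, and let $\cY=\bigoplus_\lambda M^\lambda$. The rank of $\cY$ is the sum of the multinomial coefficients $p!/\prod_i\lambda_i!$. This equals $246$ for $p=5$ and $11481$ for $p=7$. The next lemma is in the spirit of the work of Endo and Miyata \cite{em} on class groups. We write $\Lambda_\ell$ for $\Lambda\otimes\ZZ_\ell$.

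\begin{lemma}\label{genus}
Let $\Lambda$ and $\Lambda'$ be $\Sg$-lattices with $\Lambda_\ell\cong\Lambda'_\ell$ for every prime $\ell$. Then $\Lambda\oplus\cY\cong\Lambda'\oplus\cY$.
\end{lemma}

\begin{proof}
Put $E=\Lambda\oplus\cY$ and $E'=\Lambda'\oplus\cY$. All irreducible representations of $\Sg$ are defined over $\QQ$. So the automorphism group of the representation $E\otimes\QQ$ is a product $\mathbf G=\prod_\mu\GL_{m_\mu}$ over the partitions $\mu$ of $p$.

Let $\mathbf A_f$ be the ring of finite adeles of $\QQ$, and consider the compact open subgroup $\mathbf K=\prod_\ell\Aut(E_\ell)$ of $\mathbf G(\mathbf A_f)$. The lattices $E$ and $E'$ have the same character, so we may view $E'$ as a lattice in $E\otimes\QQ$. Then $E'_\ell=g_\ell E_\ell$ for some $g=(g_\ell)\in\mathbf G(\mathbf A_f)$. It is enough to show that $g\in\mathbf G(\QQ)\mathbf K$.

Let $K_{\mu\lambda}$ be the multiplicity of the irreducible representation $\mu$ in $M^\lambda\otimes\QQ$. Multiplication by units $a_\lambda\in\widehat\ZZ^\times$ on the summands $M^\lambda$ is an element of $\mathbf K$. Its determinant in the factor $\mu$ is $\prod_\lambda a_\lambda^{K_{\mu\lambda}}$. By Young's rule the matrix $(K_{\mu\lambda})$ is unitriangular, so the determinants map $\mathbf K$ onto $\prod_\mu\widehat\ZZ^\times$.

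Now $\mathbf A_f^\times=\QQ^\times\widehat\ZZ^\times$. After multiplying $g$ on the left by an element of $\mathbf G(\QQ)$ and on the right by an element of $\mathbf K$, we may thus assume that $g\in\prod_\mu\SL_{m_\mu}(\mathbf A_f)$. We conclude by strong approximation for the special linear groups.
\end{proof}

Let $\Sigma\subset\Sg$ be the subgroup generated by a $p$-cycle. Its normalizer is $H=\Sigma\rtimes C$, where $C$ is the stabilizer in $H$ of a letter. The group $C$ is cyclic of order $p-1$, and it acts on $\Sigma$ through a faithful character $\omega\colon C\to\FF_p^\times$. Let $C_i\subset C$ be the subgroup of order $i$. We define a $C$-set $\Omega$ with $p-1$ elements by
$$\Omega=C/C_2\sqcup\mathrm{pt}\sqcup\mathrm{pt}\quad(p=5),\qquad \Omega=C/C_2\sqcup C/C_3\sqcup\mathrm{pt}\quad(p=7).$$
By decomposing both sides into powers of $\omega$, we see that
\begin{equation}\label{omega}
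\FF_p[\Omega]\oplus\omega\oplus\omega^{-1}\cong\FF_p[C]\oplus\FF_p^{\oplus 2}.
\end{equation}
This is the only place where we need $p\in\{5,7\}$, apart from the values of the ranks.

A $C$-set $\Xi$ is also an $H$-set, via $H\to C$. We attach to it two permutation lattices,
$$I(\Xi)=\Ind_H^\Sg\ZZ[\Xi],\qquad J(\Xi)=\Ind_C^\Sg\ZZ[\Xi].$$
When $\Xi$ has $p-1$ elements, their ranks are $(p-1)!$ and $p!$.

\begin{lemma}\label{local}
The lattices
\begin{align*}
\Lambda_1&=(A\otimes A)\oplus(A^*\otimes A^*)\oplus U^{\oplus 2}\oplus I(\Omega)\oplus J(C),\\
\Lambda_2&=U_2^{\oplus 2}\oplus\ZZ^{\oplus 2}\oplus I(C)\oplus J(\Omega)
\end{align*}
become isomorphic over $\ZZ_\ell$, for every prime $\ell$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\neq p$, and let us work over $\ZZ_\ell$. Then $U\cong A\oplus\ZZ_\ell$ and $A^*\cong A$. Since $U_2\cong A\otimes U$, we get
$$(A\otimes A)\oplus(A^*\otimes A^*)\oplus U^{\oplus 2}\cong U_2^{\oplus 2}\oplus\ZZ_\ell^{\oplus 2}.$$
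The restriction of $U$ to $H$ is the permutation lattice on $H/C$. Hence
$$J(\Xi)\cong\Ind_H^\Sg\bigl(\ZZ_\ell[\Xi]\otimes U\bigr)\cong I(\Xi)\oplus\Ind_H^\Sg\bigl(\ZZ_\ell[\Xi]\otimes A\bigr).$$
After we adjoin a $p$-th root of unity to $\ZZ_\ell$, the $H$-module $A$ is induced from a character of $\Sigma$. As $\Sigma$ acts trivially on $\Xi$, the $H$-modules $\ZZ_\ell[\Xi]\otimes A$ and $A^{\oplus|\Xi|}$ become isomorphic over this extension. The extension is free over $\ZZ_\ell$, so by the Krull--Schmidt theorem they are already isomorphic over $\ZZ_\ell$. Since $|\Omega|=|C|$, it follows that $I(\Omega)\oplus J(C)\cong I(C)\oplus J(\Omega)$. This settles the case $\ell\neq p$. It also shows that $\Lambda_1$ and $\Lambda_2$ have the same character.

Let us now work over $\ZZ_p$. The restrictions of $U$ and $U_2$ to $\Sigma$ are free, and there is an exact sequence $0\to\ZZ_p\to\ZZ_p[\Sigma]\to A\to 0$ of $\Sigma$-modules. By Schanuel's lemma and \eqref{sequences}, the restriction of $A\otimes A$ to $\Sigma$ is the sum of $\ZZ_p$ and a free module. The same holds for its dual. Thus $\Lambda_1$ and $\Lambda_2$ are $p$-permutation lattices: they restrict to permutation lattices on the Sylow subgroup $\Sigma$.

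For such a lattice $\Lambda$, the Brauer quotient at $\Sigma$ is the $\FF_p[C]$-module $\widehat H^0(\Sigma,\Lambda)$. By \cite{broue}, Thm. 3.2, it determines the indecomposable summands of $\Lambda$ with vertex $\Sigma$, together with their multiplicities. The other summands are projective, and a projective $\ZZ_p[\Sg]$-module is determined by its character (\cite{serre}, \S 16.1). So it remains to compare the two Brauer quotients.

Dimension shifting along $0\to A\to U\to\ZZ\to 0$ and its dual gives
$$\widehat H^0(\Sigma,A\otimes A)\cong\widehat H^{-2}(\Sigma,\ZZ)\cong\omega,\qquad \widehat H^0(\Sigma,A^*\otimes A^*)\cong\widehat H^{2}(\Sigma,\ZZ)\cong\omega^{-1}.$$
The Brauer quotient of a permutation lattice is the permutation module on the $\Sigma$-fixed basis elements. It is zero for $U$, $U_2$ and $J(\Xi)$. It is $\FF_p[\Xi]$ for $I(\Xi)$, because $\Sigma$ has only one fixed point on $\Sg/H$. Hence the Brauer quotients of $\Lambda_1$ and $\Lambda_2$ are the two sides of \eqref{omega}.
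\end{proof}

\begin{proof}[Proof of Proposition \ref{effective}]
Consider the permutation lattice
$$P=U_2\oplus I(\Omega)\oplus J(C)\oplus\cY .$$
Its rank is $20+24+120+246=410$ for $p=5$, and $42+720+5040+11481=17283$ for $p=7$. Let $\Lambda=U^{\oplus 2}\oplus(A\otimes A)\oplus P$. By \eqref{procesi} and Lemma \ref{permutation}, $k(\Lambda)^\Sg$ is the function field of $X_{p,p}\times\Aff^{\operatorname{rk}P}$.

The second sequence in \eqref{sequences} embeds $A^*$ in the summand $U_2$ of $\Lambda$, and it gives an exact sequence
$$0\to A^*\to\Lambda\to\Lambda_1\oplus\cY\to 0 .$$
By Lemmas \ref{local} and \ref{genus}, the quotient is isomorphic to the permutation lattice $\Lambda_2\oplus\cY$. By Lemma \ref{permutation} again, $k(\Lambda)^\Sg$ is purely transcendental over $k(A^*)^\Sg$, hence over $k$.
\end{proof}

\subsection{The rationality of $\cM_d^N$}

\begin{proof}[Proof of Theorem \ref{rational}]
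By Theorem \ref{structure} we have $\cM_d^N\sim X\times\Aff^r$, where $r=\dim\cM_d^N-\dim X$. It is enough to show that $X_{n_p,h_p}\times\Aff^r$ is rational for each $p$ separately. Indeed, we can then absorb the factors one at a time, and the affine space only grows at each step.

By \eqref{dimX} we have $\dim X\leq 22+10+26+50=108$. The number $\dim\cM_d^N=n(s_d-n)$ increases with $n$ and with $d$. We distinguish three cases.

If $7\mid h$, then $n\geq 7$ and $d\geq 8$. So $\dim\cM_d^N\geq 7\cdot 3003-49=20972$, and $r\geq 20864>17283$.

If $5\mid h$, then $n\geq 5$ and $d\geq 6$. So $\dim\cM_d^N\geq 5\cdot 210-25=1025$, and $r\geq 917>410$.

If $X_{4,2}$ occurs and $h$ is prime to $35$, then $n\geq 4$, $d\geq 3$ and $\dim X\leq 32$. So $\dim\cM_d^N\geq 64$, and $r\geq 32>20$.

Thus $r$ always meets the bounds of Lemma \ref{biquaternion} and Proposition \ref{effective} for the factors that occur. The remaining factors are rational.
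\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
The case $N=1$ is Levy's theorem. For $N\geq 2$ we apply Theorem \ref{rational} with $k=\QQ$. In (1), $n$ itself divides $420$. In (2), the product $\prod_{p\mid h}n_p$ is empty. In (3), it divides $4$ or $3$.
\end{proof}

\begin{remark}
For fixed $N$ and $h$, the variety $X$ does not depend on $d$, while the affine factor grows with $d$. Hence the following are equivalent: $X$ is stably rational; $\cM_d^N$ is stably rational for one $d$ with $\gcd(N+1,d-1)=h$; $\cM_d^N$ is rational for all sufficiently large such $d$. For $N=7$ and $d$ odd, what is left to decide is the stable rationality of $X_{8,2}$, $X_{8,4}$ and $X_{8,8}$, together with the number of variables it requires.
\end{remark}

\begin{thebibliography}{99}

\bibitem{trends}
R. Benedetto, P. Ingram, R. Jones, M. Manes, J.H. Silverman, and T.J. Tucker,
{\em Current trends and open problems in arithmetic dynamics},
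Bull. Amer. Math. Soc. {\bf 56} (2019), 611--685.

\bibitem{beneish}
E. Beneish,
{\em Induction theorems on the stable rationality of the center of the ring of generic matrices},
Trans. Amer. Math. Soc. {\bf 350} (1998), 3571--3585.

\bibitem{bl}
C. Bessenrodt and L. Le Bruyn,
{\em Stable rationality of certain $PGL_n$-quotients},
Invent. Math. {\bf 104} (1991), 179--199.

\bibitem{blanchet}
A. Blanchet,
{\em Function fields of generalized Brauer--Severi varieties},
Comm. Algebra {\bf 19} (1991), 97--118.

\bibitem{broue}
M. Brou\'e,
{\em On Scott modules and $p$-permutation modules: an approach through the Brauer morphism},
Proc. Amer. Math. Soc. {\bf 93} (1985), 401--408.

\bibitem{cts}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
{\em The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)},
Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

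\bibitem{em}
S. Endo and T. Miyata,
{\em On the projective class group of finite groups},
Osaka J. Math. {\bf 13} (1976), 109--122.

\bibitem{form3}
E. Formanek,
{\em The center of the ring of $3\times 3$ generic matrices},
Linear and Multilinear Algebra {\bf 7} (1979), 203--212.

\bibitem{form4}
E. Formanek,
{\em The center of the ring of $4\times 4$ generic matrices},
J. Algebra {\bf 62} (1980), 304--319.

\bibitem{katsylo}
P.I. Katsylo,
{\em Stable rationality of fields of invariants of linear representations of the groups $PSL_6$ and $PSL_{12}$},
Math. Notes {\bf 48} (1990), 751--753.

\bibitem{kmrt}
M.-A. Knus, A. Merkurjev, M. Rost, and J.-P. Tignol,
{\em The book of involutions},
Colloquium Publications, vol. 44, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{lenstra}
H.W. Lenstra, Jr.,
{\em Rational functions invariant under a finite abelian group},
Invent. Math. {\bf 25} (1974), 299--325.

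\bibitem{levy}
A. Levy,
{\em The space of morphisms on projective space},
Acta Arith. {\bf 146} (2011), 13--31.

\bibitem{milnor}
J. Milnor,
{\em Geometry and dynamics of quadratic rational maps},
Experiment. Math. {\bf 2} (1993), 37--83.

\bibitem{pst}
C. Petsche, L. Szpiro, and M. Tepper,
{\em Isotriviality is equivalent to potential good reduction for endomorphisms of $\PP^N$ over function fields},
J. Algebra {\bf 322} (2009), 3345--3365.

\bibitem{popov}
V.L. Popov,
{\em Generic algebras: rational parametrization and normal forms},
arXiv:1411.6570.

\bibitem{procesi}
C. Procesi,
{\em Non-commutative affine rings},
Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. (8) {\bf 8} (1967), 237--255.

\bibitem{schofield}
A. Schofield,
{\em Matrix invariants of composite size},
J. Algebra {\bf 147} (1992), 345--349.

\bibitem{serre}
J.-P. Serre,
{\em Linear representations of finite groups},
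Graduate Texts in Mathematics, vol. 42, Springer, New York, 1977.

\bibitem{silP1}
J.H. Silverman,
{\em The space of rational maps on $\PP^1$},
Duke Math. J. {\bf 94} (1998), 41--77.

\bibitem{silbook}
J.H. Silverman,
{\em Moduli spaces and arithmetic dynamics},
CRM Monograph Series, vol. 30, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{west}
L.W. West,
{\em The moduli space of cubic rational maps},
arXiv:1408.3247.

\end{thebibliography}

\end{document}
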